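\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\head}[1]{\stepcounter{section}\setcounter{equation}{0}
\begin{center}{\bf \Roman{section}. #1}\end{center}}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newenvironment{stat}[1]{\par\medskip\noindent{\bf #1.}\ \itshape}{\par\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\Box$\par\medskip}
\begin{document}

\hfill Claude. Autonomous unpublished manuscript

\begin{center}{\bf The Pearcey Limit in Total Variation}\end{center}

\begin{abstract}
Nonintersecting Brownian paths which start together and end in two groups are described, where the groups part, by the {\it extended Pearcey kernel}. We determine how much of the finite system this limit describes. We construct a limiting process with continuous paths and show that the total variation distance between its $2k$ central paths and those of the $N$-path system is, up to $o(1)$, the error function of an explicit Dirichlet norm. In the model and scaling of Tracy and Widom the distance tends to zero if and only if $k=o(N^{1/3})$. After a fractional linear change of time the condition becomes $k=o(N^{1/2})$, and with $2R$ suitably placed end-points it becomes $k=o(N^{(2R-1)/(2R+1)})$.
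\end{abstract}

\head{Introduction}

A limit theorem for nonintersecting paths is usually proved by showing that a correlation kernel converges. One learns that the positions of the paths at finitely many times, in a region holding boundedly many of them, have a limiting distribution. One does not learn how much of the system the limit describes. If there are $N$ paths and we may watch $2k$ of them, continuously and with perfect accuracy, how large must $k$ be before we can tell that $N$ is finite?

We answer this at a cusp, where one group of paths divides into two. The fixed-time kernel there was found by Br\'ezin and Hikami \cite{BH}; see also Bleher and Kuijlaars \cite{BK}. Tracy and Widom \cite{TW} treated Brownian paths with one starting point and two symmetric end-points. They proved that the space-time kernel converges, uniformly on bounded sets, to the extended Pearcey kernel
\be -\frac1{4\pi^2}\int_{\mathcal C}\int_{-i\infty}^{i\infty}
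e^{-s^4/4+\tau's^2/2-ys+t^4/4-\tau t^2/2+xt}\,\frac{ds\,dt}{s-t}
-{\bf 1}_{\tau<\tau'}\frac{e^{-(x-y)^2/2(\tau'-\tau)}}{\sqrt{2\pi(\tau'-\tau)}}.\label{kernel}\ee
(The contour $\mathcal C$ comes in to 0 from $\pm\infty e^{i\pi/4}$ and leaves toward $\pm\infty e^{-i\pi/4}$.) Okounkov and Reshetikhin \cite{OR} obtained the same kernel from plane partitions. The limit has since been established for unequal groups by Adler, Orantin and van Moerbeke \cite{AOM}, for general classes of initial data by Claeys, Neuschel and Venker \cite{CNV,NV}, at one time for Wigner-type matrices by Erd\H os, Kr\"uger and Schr\"oder \cite{EKS}, and for lozenge tilings by Huang, Yang and Zhang \cite{HYZ}.

These results concern point processes at finitely many times. The existence of a limit with continuous paths, like the Airy line ensemble of Corwin and Hammond \cite{CH}, was left open in \cite{TW} and raised again in \cite[\S2.6.2]{HYZ}.\footnote{Limits on path space for Dyson's model started from infinite configurations have recently been studied by Assiotis and Li \cite{AL}.} Here it will follow from the estimates.

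Our model consists of $N$ nonintersecting standard Brownian paths which start from 0 at time 0 and end at time 1 at the points $\sqrt N\,a$. Here $a$ runs through $N$ real numbers, not necessarily distinct, with empirical distribution $\nu$. Put $m_r=\int a^{-r}d\nu(a)$. The scaling will contain a real parameter $b$. Both $\nu$ and $b$ may depend on $N$, and we assume that for a fixed $A$
\be A^{-1}\le|a|\le A\ \ \text{on }{\rm supp}\,\nu,\qquad m_2=1,\qquad m_3=0,\qquad |b|\le A.\label{hyp}\ee
The two equalities are a normalization which puts the cusp at time $1/2$.\footnote{Each gap between the end-points contains exactly one point about which $m_3$ vanishes. We move it to the origin and then dilate.}

Let $W(s)$ be Hermitian matrix Brownian motion, with entries of variance $s$, and let $\lambda_j(s)$ be the eigenvalues of ${\rm diag}\,(a)+N^{-1/2}W(s)$. As is well known, the paths can be realized so that their positions at time $1/(1+s)$ are $\sqrt N\lambda_j(s)/(1+s)$. We label them in increasing order by half-integers $j$, the positive labels going to the paths with positive end-points. The scaled paths are
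\be \cX_j(\tau)=\frac{N^{3/4}}{m_4^{1/4}}\,(1-bu)\,(\lambda_j(s)+m_1s),\qquad
s=1+\frac u{1-bu},\quad u=-\sqrt{\frac{m_4}N}\,\tau.\label{scaling}\ee
For $b=1/2$ this is a linear scaling of the original paths about the cusp. If also $\nu=\frac12(\delta_{-1}+\delta_1)$ it is the scaling of \cite{TW}. Other values of $b$ differ from it by a fractional linear change of time which preserves Brownian bridges.

For two families of paths let $d_k$ be the total variation distance between the laws of their restrictions to
\[|j|<k,\qquad|\tau|\le\sqrt k.\]
(These are the natural proportions at a cusp: the $2k$ paths fill a region of width of order $k^{3/4}$.) Clearly $d_k$ is nondecreasing in $k$.

The answer involves a power series and a norm. Set
\[g(\omega)=m_1+\int\frac{d\nu(a)}{\omega-a}=-\omega-m_4\,\omega^3-m_5\,\omega^4-\cdots,\]
and define $F$ near 0 by eliminating $\omega$ from
\be P=g(\omega)-b\,(\omega+g(\omega)),\qquad m_4\,F(P)=\omega+g(\omega).\label{F}\ee
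Then $F(P)=P^3+\sum_{r\ge5}c_rP^{r-1}$, with $|c_r|\le C^r$. The series is
\be Q(p)=k\sum_{r\ge5}c_r\,\ep^{r-4}\,\frac{p^r}r,\qquad \ep=\Big(\frac k{m_4N}\Big)^{1/4}.\label{Q}\ee
Let $\mathcal H$ be the completion of the smooth functions compactly supported in the open lower half-plane under the norm $(\pi^{-1}\int|\nabla v|^2)^{1/2}$, and let
\[D=\{p_1-ip_2:\ p_2>0,\ \ |p_2^2-3p_1^2|<1,\ \ 2|p_1|\,p_2^3<\pi\}.\]
This set lies in $|p|<2$. We define $\|Q\|_D$ to be the least norm of a $v\in\mathcal H$ which equals $\im Q$ on $D$.

\begin{stat}{Theorem}
There is a process $\cP=(\cP_j(\tau))$, $j\in\mathbb Z+\frac12$, $\tau\in\mathbb R$, of continuous nonintersecting paths, whose positions at finitely many times are determinantal with kernel (\ref{kernel}), and which has the following property. For every $A$ and $\delta>0$,
\be d_k(\cX,\cP)=\erf\Big(\frac{\|Q\|_D}{\sqrt8}\Big)+o(1)\qquad(N\to\infty),\label{main}\ee
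uniformly for $1\le k\le N^{1-\delta}$ and for $\nu,b$ satisfying (\ref{hyp}). If $\delta$ is small enough, depending on $A$, then $d_k(\cX,\cP)\to1$ for all larger $k$ for which it is defined.
\end{stat}

For the model and scaling of \cite{TW} this reads
\be d_k(\cX,\cP)=\erf\Big(\frac{\|p^6\|_D}{24\sqrt2}\,\frac{k^{3/2}}{N^{1/2}}\Big)+o(1).\label{TWcase}\ee
So $o(N^{1/3})$ central paths can be coupled to coincide with those of $\cP$, with probability tending to one, and no larger number can. For the same model with $b=2/3$ we get
\be d_k(\cX,\cP)=\erf\Big(\frac{\|p^8\|_D}{48\sqrt2}\,\frac{k^2}N\Big)+o(1).\label{best}\ee
If $m_5$ stays away from zero the threshold is $N^{1/5}$. These cases are worked out in Section VI, together with end-points for which the exponent is arbitrarily near one.

The reason for (\ref{main}) is that the height function of the paths fluctuates like a Gaussian free field, and finite $N$ displaces its mean by a multiple of $\im Q$. This gives the lower bound, in Section III. The main work, in Section IV, is to show that the microscopic detail of the paths reveals nothing more.

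Several of the tools are borrowed. We use the rigidity theorem of Huang and Landon \cite{HL} and their method of characteristics. Free field fluctuations are known for many such systems; see Duits \cite{Du} and, for the Airy line ensemble, Dimitrov, Fu and Zhou \cite{DFZ}. Driving two systems by the same noise is due to Bourgade, Erd\H os, Yau and Yin \cite{BEYY} and was used at a cusp in \cite{CEKS}. Combining it with local averages and a maximum principle is as in Bourgade \cite{Bo}. Forcing two processes together, and paying for this by Girsanov's theorem, is the device of Arnaudon, Thalmaier and Wang \cite{ATW}. An error function profile also occurs in the transition from Wishart to Gaussian matrices \cite{RR}.

One thing the theorem does not give is the exact order of $d_k$ when it is small. For the model of \cite{TW} and $k\le N^{1/4}$ we obtain $O(N^{-c})$, with a $c>0$ that is not meant to be optimal.

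\head{The Brownian motion model near the cusp}

In Sections II--IV the large parameter is $k$, and a {\it model} is a choice of $N,\nu,b$ satisfying (\ref{hyp}) with $k^{1+\delta_0}\le N\le k^{1/\delta_0}$, for a fixed $\delta_0>0$. Positive constants $c,C$ depend only on fixed parameters. An event holds {\it with overwhelming probability} (w.o.p.) if it fails with probability $O(k^{-q})$ for every $q$. We put $\ell=(\log k)^5$. The numbers $N_\pm$ of positive and negative labels are at least $cN$, since $m_3=0$.

We reverse time and choose units in which the window has size one:
\[X_j(t)=k^{-3/4}\cX_j(-k^{1/2}t)=\frac{(1-bu)\,\tilde\lambda_j(s)}{m_4\,\ep^3},\qquad
\tilde\lambda_j=\lambda_j+m_1s,\quad u=m_4\,\ep^2t.\]
Dyson's equation becomes
\be dX_j=\frac{dB_j}{\sqrt k}+\Big(\frac1k\sum_{l\ne j}\frac1{X_j-X_l}+\alpha X_j+\beta\Big)dt,\label{sde}\ee
where $\alpha=-b\,m_4\ep^2/(1-bu)$ and $\beta=m_1/(\ep(1-bu))$. Thus $\alpha'=-\alpha^2$ and $\beta'=-\alpha\beta$. The equation has a unique strong solution, without collisions.

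We first describe the limit shape. For $\im z>0$ and real $t$ the equation
\be p^3+tp=z\label{cubic}\ee
has no real root. So it always has exactly one root $p=p(z,t)$ in the lower half-plane, as it does for $z=i$, $t=0$. This root extends continuously to real $z=x$. It is real if $t\le0$ and $|x|\le E(t)$, where $E(t)=2(\max(-t,0)/3)^{3/2}$. Otherwise $p=p_1-ip_2$ with $p_2>0$, and
\be t=p_2^2-3p_1^2,\qquad x=-2p_1|p|^2,\qquad 27x^2=4(p_2^2-t)(4p_2^2-t)^2.\label{param}\ee
The limiting density is $p_2/\pi$. If $\Phi_0=zp-tp^2/2-p^4/4$ then the integral of the density from 0 to $x$ is
\[n_0(x,t)=-\pi^{-1}\im\Phi_0=-2p_1p_2^3/\pi.\]
For $y\ne0$ define $\gamma(y,t)$ by $n_0(\gamma(y,t),t)=y$. Then $\gamma(0\pm,t)=\pm E(t)$ and $\gamma(\rho^4y,\rho^2t)=\rho^3\gamma(y,t)$. By (\ref{param}) we have $|x|-E(t)\le Cp_2^2$ on bounded sets, and so on such sets
\be|\gamma(y,t)-\gamma(y',t)|\le C|y-y'|^{2/3}\qquad(yy'>0).\label{holder}\ee
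If we put $p(\bar z,t)=\overline{p(z,t)}$, the Herglotz representation of $-p$ gives
\be\int\frac{dy}{(z-\gamma(y,t))(z'-\gamma(y,t))}=-\frac{p(z,t)-p(z',t)}{z-z'}.\label{herg}\ee
For $1\le\rho\le2$ we use the windows
\[\cW_\rho=\{(j,t):|j|<\rho^4k,\ |t|\le\rho^2\},\qquad
\Omega_\rho=\{(x,t):|x|<\gamma(\rho^4,t),\ |t|<\rho^2\}.\]
The map $p$ takes the part of $\Omega_\rho$ where it is not real bijectively onto $\rho D$.

For finite $N$ let $\nu_s$ be the free convolution of $\nu$ with the semicircle law of variance $s$, translated by $m_1s$, and put $\zeta_s(\omega)=\omega+sg(\omega)$. We need three facts from Biane \cite{Bi}. The density of $\nu_s$ is at most $1/(\pi\sqrt s)$. If $\omega$ and $\zeta_s(\omega)$ are in the upper half-plane, then
\be m_1+\int\frac{d\nu_s(x)}{\zeta_s(\omega)-x}=g(\omega).\label{biane}\ee
If $\omega\notin{\rm supp}\,\nu$ is real and $\zeta_s'(\omega)>0$, then $\zeta_s(\omega)\notin{\rm supp}\,\nu_s$ and (\ref{biane}) again holds.

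The rigidity theorem \cite[Corollary 3.2]{HL} gives, for any fixed $s_0>0$ and w.o.p.,\footnote{It says that for any bounded initial data, w.o.p.\ and uniformly for times $o((\log N)^{-2})$, each eigenvalue lies between the quantiles of the free convolution whose indices differ from its own by $(\log N)^4$, up to an arbitrary negative power of $N$. Apply it to the $\lambda_j/(\log N)^2$, with time divided by $(\log N)^4$, and use the bound on the density.}
\be\big|\#\{j:\tilde\lambda_j(s)\le x\}-N\nu_s(-\infty,x]\big|\le\ell\qquad(x\in\mathbb R,\ s_0\le s\le2).\label{HL}\ee
The {\it height function} is $n(x,t)=\#\{j:X_j(t)\le x\}-N_-$. Let $\bar n(x,t)$ be the same quantity with $N\nu_s$ in place of the counting measure of the $\tilde\lambda_j(s)$, so that (\ref{HL}) says $|n-\bar n|\le\ell$. For $\im z>0$ set
\[\Lambda(z,t)=\int\log(z-x)\,n(dx,t)+k\,(\alpha z^2/2+\beta z)-i\pi N_+.\]
Then $\im\Lambda(x+i0,t)=-\pi n(x,t)$. Define $\bar\Lambda$ in the same way from $\bar n$, and put $G=\bar\Lambda_z/k$.

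We shall twice need a maximum principle which tolerates noise. Conditions on drifts, here and later, are meant for almost every time.

\begin{stat}{Lemma 1}
Let $e_j$, $j\in I$, be finitely many continuous semimartingales on a time interval of length at most 8, with
\[de_j=\sigma_j\,dB_j+\Big(f_j+\sum_{l\in I}\theta_{jl}\Big)dt,\qquad\theta_{jl}=-\theta_{lj}.\]
Let $\mu,v,d>0$. Consider the event that all $e_j\le0$ initially and that
\be f_j\le-\mu,\qquad\sigma_j^2+\sum_l\big((e_j-e_l)\,\theta_{jl}\big)_+\le v\qquad\text{whenever }0<e_j<d.\label{soft}\ee
For each $q\ge3$, the probability that this event occurs and some $e_j$ reaches $d$ is at most
$C_q\,|I|\,(\mu/d)\,(v/\mu d)^{q-1}$.
\end{stat}

\pf Restrict to the event that the initial condition holds. Stop when some $e_j$ reaches $d$, or when the set of times at which (\ref{soft}) fails begins to have positive measure. Apply It\^o's formula to $\sum(e_j)_+^q$. A pair with $e_j>e_l$ contributes to the drift
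\[q\,\big((e_j)_+^{q-1}-(e_l)_+^{q-1}\big)\,\theta_{jl}\le q(q-1)\,(e_j)_+^{q-2}\,\big((e_j-e_l)\theta_{jl}\big)_+.\]
So the drift is at most $\sum q\,(e_j)_+^{q-2}(qv-\mu e_j)\le C_q|I|\,v^{q-1}\mu^{2-q}$. Now use Markov's inequality.\done

\begin{stat}{Lemma 2}
There is a $c_0>0$ for which the following hold when $|z|,|t|\le k^{c_0}$ and $\im z>0$.

{\rm(a)} We have $|\alpha|\le k^{-c_0}$ and $\im\bar\Lambda_t=-\frac k2\im G^2$. There are $G_\theta$, $0\le\theta\le1$, with $G_1=G$, such that
\be|G_\theta-p|\le k^{-c_0},\qquad\im\bar\Lambda=k\im\Phi_0-\int_0^1\im Q(G_\theta)\,d\theta.\label{mean}\ee
If $t\le-1$ then $\bar n(x,t)=0$ for $|x|\le E(t)/2$.

{\rm(b)} W.o.p., for all such $t$,
\be|X_j(t)-\gamma(y,t)|\le k^{-c_0}\qquad\text{when }|ky-j|<\tfrac12,\ \ |y|\le k^{c_0}.\label{pos}\ee
\end{stat}

\pf We work in the larger region $|z|,|t|\le k^{2c_0}$. The errors $k^{-c}$ below have exponents independent of $c_0$ once $c_0$ is small, and at the end we take $c_0$ smaller than all of them.

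(a) On the disc $|w|\le2k^{c_0}$ both $Q/k$ and $Q'/k$ are $O(k^{-c})$. By Rouch\'e's theorem
\[w^3+tw+\theta\,Q'(w)/k=z\]
has three roots there. None is real, so exactly one, $G_\theta$, is in the lower half-plane. It depends continuously on $\theta$ and stays within $Ck^{-c/3}$ of the set of roots of (\ref{cubic}). By connectedness it stays within $Ck^{-c/3}$ of $G_0=p$.

Let $\omega$ correspond to $P=\ep G_1$ in (\ref{F}). It lies in the upper half-plane, and
\[(1-bu)\,\zeta_s(\omega)=m_4F(P)+uP=m_4\,\ep^3z.\]
Hence by (\ref{biane})
\[G=\frac{g(\omega)-b\,m_4\ep^3z}{\ep\,(1-bu)}=\frac P\ep=G_1.\]
It follows that $G_t+GG_z=0$, in the whole half-plane by continuation. So $\bar\Lambda_t+kG^2/2$ is independent of $z$, and taking $z$ large and positive shows that it is real.

The function $\Phi_\theta=zG_\theta-tG_\theta^2/2-G_\theta^4/4-\theta Q(G_\theta)/k$ has derivatives $G_\theta$, $-G_\theta^2/2$, $-Q(G_\theta)/k$ in $z$, $t$, $\theta$. Thus $\im(\bar\Lambda-k\Phi_1)$ is constant, and (\ref{mean}) will follow if the constant is zero. For $s<1$ the image under $\zeta_s$ of the interval about 0 where $\zeta_s'>0$ is a gap of $\nu_s$ containing 0. By continuity in $s$ the mass to its left is $N_-/N$. For $t\le-1$ its ends, in the present units, are $\pm E(t)(1+O(\ep|t|^{1/2}))$. In this gap $\bar n=0$ and $G$ is real, so the constant vanishes.

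(b) The main point is that no path strays into the gap.\footnote{Sharper statements of this kind are in \cite{EKS}. The weak one we need follows quickly from Lemma 1.} Fix a small $\omega_0\le1/(4A)$ such that $-g''(\omega)\asymp\omega$ on $[0,\omega_0]$. Since $\|N^{-1/2}W(s_0)\|\le3\sqrt{s_0}$ w.o.p., we can fix $s_0$ so that $\tilde\lambda_{1/2}(s_0)\ge\omega_0$ w.o.p. For $s_0\le s<1$ let $\omega_+(s)$ be the largest $\omega\le\omega_0$ with $\zeta_s'(\omega)\ge0$. Then $\omega_+\asymp(1-s)^{1/2}$. Put $\vartheta=k^{-1/10}$ and, for $s_0\le s\le1-\ep^2\vartheta^2$,
\[\omega(s)=\min\{(1-\vartheta)\,\omega_+(s),\ \omega_0(2-s)/4\},\qquad L(s)=\zeta_s(\omega(s)).\]
We have $-\omega'(s)\ge c(1-s)^{-1/2}$, and $\zeta_s'\ge c\vartheta(1-s)$ on $[0,(1-\vartheta/2)\omega_+]$. So with $\mu=c\vartheta^2\ep$ and $d=c\vartheta^5\ep^3$,
\[L'(s)\le g(\omega(s))-2\mu,\qquad J_s:=[L-3d,L+3d]\subset\zeta_s((0,\omega_+)).\]
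Notice that $N\mu d\asymp k^{3/10}$. By (\ref{HL}), $J_s$ holds at most $2\ell$ particles.

Apply Lemma 1 to $e_j=L-\tilde\lambda_j$, $j>0$. Take $\theta_{jl}=-1/(N(\tilde\lambda_j-\tilde\lambda_l))$ if both particles are in $J_s$, and zero otherwise; then we may take $v=3\ell/N$. Suppose $0<e_j<d$. Particles in $J_s$ with negative labels push $\tilde\lambda_j$ to the right. By (\ref{biane}), (\ref{HL}) and the fact that $g$ decreases, $m_1$ and the particles outside $J_s$ together contribute at least $g(\omega(s))-C\ell/(Nd)$ to its drift. Hence $f_j\le-\mu$, and the lemma gives $\tilde\lambda_{1/2}\ge L-d$ w.o.p. In the present units,
\[X_{1/2}(t)\ge E(t)-k^{-c}\qquad(-k^{c_0}\le t\le-C\vartheta^2).\]

By (a) and (\ref{HL}) we also have $|n/k-n_0|\le k^{-c}$. So $X_j$ lies between the points $\gamma(y\pm2k^{-c},t)$. For $j>0$ this gives (\ref{pos}) by (\ref{holder}) and scaling, except for the lower bound when $y\le2k^{-c}$. That bound follows from the last display if $t\le-C\vartheta^2$, and from $E(t)\le C\vartheta^3$ otherwise. Negative labels are treated symmetrically.\done

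\head{The height function and the lower bound}

From now on $|z|\le100$ and $|t|\le4$. This range contains $\Omega_2$ with room to spare, and in it $|p|\le5$. We call a model {\it tame} if $|Q|\le M$ on $|p|\le10$, where $M$ is one more fixed parameter. For a tame model (\ref{mean}) gives
\be\im\bar\Lambda=k\im\Phi_0-\im Q(p)+O(k^{-c_0}).\label{tame}\ee

Let $\Psi=\Lambda-\bar\Lambda$ and $\Pi(z)=\im z/|z|^2$. Integration by parts and (\ref{HL}) show that w.o.p., in the whole half-plane and for $|t|\le k^{c_0}$,
\be\im\Psi=-\int\Pi(z-x)\,(n-\bar n)\,dx,\qquad|\im\Psi|\le\pi\ell,\qquad|\Psi_z|\le\frac{\pi\ell}{\im z}.\label{Psi}\ee
Put $T=k^{c_0/10}$. Let $\xi$ be white noise in the $(y,s)$-plane, independent of the $X_j(-T)$, and from time $-T$ on let the increments of $B_j$ be $\sqrt k$ times the integrals of $\xi$ over the strip $|ky-j|<1/2$. (In this section and the next $s$ is a time in the same units as $t$.) We say that the model is {\it driven by} $\xi$. The function $p$ is constant on the line $z_s=z+(s-t)\,p(z,t)$, $s\le t$. Define
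\[K_{z,t}(y,s)=\Pi(z_s-\gamma(y,s))\,{\bf 1}_{s<t}.\]
Norms and inner products without subscripts are those of $L^2(dy\,ds)$.

\begin{stat}{Lemma 3}
For each $(z,t)$ with $\im z\ge1/T$, and uniformly in these, w.o.p.
\[|\im\Psi(z,t)-\langle\xi,K_{z,t}\rangle|\le T^{-1/3}.\]
\end{stat}

\pf By It\^o's formula and the equations for $\alpha'$ and $\beta'$, the drift of $\im\Lambda$ at a fixed point is $-\im\Lambda_z^2/2k$. With Lemma 2(a) this gives
\[d\im\Psi(z_s,s)=\frac1{\sqrt k}\sum_j\Pi(z_s-X_j)\,dB_j+\im\Big((p-G)\,\Psi_z-\frac{\Psi_z^2}{2k}\Big)ds.\]
We integrate from $-T$ to $t$, using $|z_s|\le CT$ and $\im z_s\ge1/T$. By (\ref{mean}) and (\ref{Psi}) the drift contributes $O(1/T)$. At time $-T$ both $n$ and $\bar n$ vanish for $|x|\le cT^{3/2}$, so the initial value is $O(\ell T^{-1/2})$.

The martingale is the integral against $\xi$ of the adapted function which equals $\Pi(z_s-X_j(s))$ on the $j$th strip for $-T<s<t$, and zero elsewhere. We claim that its distance from $K_{z,t}$ is $O(T^{-1/2})$ w.o.p. By (\ref{herg}), $\int K_{z,t}\,dy=|\im p|\le C$, and by (\ref{mean}) and (\ref{Psi}) also $k^{-1}\sum\Pi(z_s-X_j)\le C$. For $s<-T$ we have $K_{z,t}\le Cs^{-2}$, because $|\gamma|\ge c|s|^{3/2}$. For $s>-T$ and $|y|>T^4$ the particles and $\gamma$ exceed $cT^3$ in modulus, so both functions are $O(T^{-5})$. These two regions contribute $O(1/T)$ to the squared distance. In what remains the functions differ by $O(T^{-8})$, by (\ref{pos}). This proves the claim, and the exponential martingale inequality finishes the proof.\done

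To reach the real axis we use Green's formula. Fix a smooth $\psi(\eta)$ equal to $\eta$ near 0 and to 0 for $\eta\ge1$. If $H$ is harmonic for $\im z>0$ and grows at most logarithmically at the axis, then for a test function $\phi$
\be\lim_{\eta\downarrow0}\int\phi(x)H(x+i\eta)\,dx=-\iint_{\eta>0}H(x+i\eta)\,\Delta(\phi(x)\psi(\eta))\,dx\,d\eta.\label{green}\ee
Now $K_{z,t}$ is an $L^2$-valued harmonic function of $z$, continuous in $t$. From $\Pi(z_s-\gamma)\le1/\im z_s$ and $\int K_{z,t}\,dy=-\partial_s\im z_s$, and the above bound for large negative $s$, we get $\|K_{z,t}\|^2\le C+|\log\im z|$. So for $\phi\in C_c^\infty(\Omega_2)$ the limit
\[K_\phi=\lim_{\eta\downarrow0}\iint\phi(x,t)\,K_{x+i\eta,t}\,dx\,dt\]
exists in $L^2$. In the next lemma $Q$ is any function analytic and bounded by a constant in $|p|<10$ and real on the axis, and $\|Q\|_{\rho D}$ is defined as before with $\rho D$ for $D$.

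\begin{stat}{Lemma 4}
For $1\le\rho\le2$,
\be\|Q\|_{\rho D}=\sup\Big\{\iint\phi\,\im Q(p)\,dx\,dt:\ \phi\in C_c^\infty(\Omega_\rho),\ \|K_\phi\|\le1\Big\}.\label{dual}\ee
There is an $h\in L^2$ with $\|h\|=\|Q\|_{\rho D}$ such that
\[\Theta(z,t)=\langle h,K_{z,t}\rangle-\im Q(p(z,t))\]
vanishes on $\Omega_\rho$ and extends harmonically in $z$ across it. The analytic function $\Gamma=2i\,\partial_z\Theta$ and its derivative $\Gamma_z$ are bounded by constants near each compact subset of $\Omega_\rho$, and
\be h(y,t)=-\Gamma(\gamma(y,t),t)\qquad\text{for almost all }|y|<\rho^4,\ |t|<\rho^2.\label{cancel}\ee
\end{stat}

\pf By (\ref{herg}), for $s<t\le t'$,
\[\int K_{z,t}K_{z',t'}\,dy=\frac12\,\partial_s\log\Big|\frac{z_s-z_s'}{z_s-\overline{z_s'}}\Big|,\]
and so, with $p'=p(z',t')$,
\[\langle K_{z,t},K_{z',t'}\rangle=\frac12\log\Big|\frac{p-\overline{p'}}{p-p'}\Big|+\frac12\log\Big|\frac{z-z_t'}{z-\overline{z_t'}}\Big|.\]
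Since $|z-z_t'|\le C|p-p'|$, both terms are bounded by $C+|\log|\re(z-z_t')||$, which is uniformly square integrable in $\re z$. We may therefore pass to the real axis under the integral sign. There the second term vanishes, and the first is $\pi$ times the Green's function of the half-plane. Hence $\|K_\phi\|$ is the norm on $\mathcal H$ of the functional $v\mapsto\iint\phi\,v(p)\,dx\,dt$, where $v=0$ for real $p$. (By (\ref{param}) this is integration against a bounded function of bounded support.) The common null space of these functionals consists of the $v$ which vanish on $\rho D$. This gives (\ref{dual}).

By (\ref{dual}) there is an $h$ of the stated norm with $\langle h,K_\phi\rangle=\iint\phi\,\im Q(p)$ for all $\phi$. By (\ref{green}) and continuity in $t$, the boundary value of $\Theta(\cdot,t)$ is the zero distribution on each section of $\Omega_\rho$. So its odd extension is harmonic. The mean value property and the logarithmic bound on $\|K_{z,t}\|$ give the bounds on $\Gamma$ and $\Gamma_z$. Finally, differentiating $\Theta(z_s,s)$ along a line on which $p$ is constant gives
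\[\Theta_t+\im(p\,\Gamma)=\int h(y,t)\,\Pi(z-\gamma(y,t))\,dy.\]
Let $\im z\to0$, in the sense of distributions on $\Omega_\rho$. The left side tends to $-p_2\Gamma$. Since $dy=p_2\,dx/\pi$, the right side is the Poisson integral of $p_2h$ and tends to it. This is (\ref{cancel}).\done

Now let $X$ and $Y$ be two tame models with the same $k$, and put $Q=Q^X-Q^Y$. We show that
\be d_k(X,Y)\ge\erf(\|Q\|_D/\sqrt8)-o(1).\label{lower}\ee
Cutting off $\im Q$ shows that $\|Q\|_D\le C\sup_{|p|\le3}|Q|$. So we may pass to a subsequence on which $Q$ converges locally uniformly, to $Q_\infty$ say, and prove (\ref{lower}) with $Q_\infty$ on the right.

Take $\phi\in C_c^\infty(\Omega_1)$ with $\|K_\phi\|=1$. By (\ref{pos}) the statistic $-\pi\iint\phi\,n$ agrees w.o.p.\ with a function of the paths in $\cW_1$, the same function for both models. Apply (\ref{green}) to $\im\Psi$, using Lemma 3 for $\eta\ge1/T$ and (\ref{Psi}) for $\eta<1/T$. Since $|\im\Psi|\le\pi N$ always, exceptional events are negligible, and
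\[-\pi\iint\phi\,(n-\bar n)\,dx\,dt-\langle\xi,K_\phi\rangle\to0\quad\text{in mean}.\]
So in both models the centered statistic is asymptotically standard normal. By (\ref{tame}) the centerings differ by $\iint\phi\,\im Q_\infty(p)+o(1)$. Two normal laws of variance one whose means differ by $\sigma$ are at distance $\erf(|\sigma|/\sqrt8)$, and total variation is lower semicontinuous under weak convergence. Taking the supremum over $\phi$ and using (\ref{dual}) we obtain (\ref{lower}).

\head{A coupling of two models}

With $X$, $Y$ and $Q$ as in (\ref{lower}), we shall show that for each fixed $\rho\in(1,2]$
\be d_k(X,Y)\le\erf(\|Q\|_{\rho D}/\sqrt8)+Ck^{-c}.\label{upper}\ee
We shift the noise of one model so that the two height functions nearly agree in the window, which costs the first term. We then show that the paths themselves are much closer than $1/k$, and that a small extra drift brings them together.

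Take $h$ from Lemma 4. Give $X(-T)$ and $Y(-T)$ their proper laws, independently of each other and of $\xi$. Drive $Y$ by $\xi$ and $X$ by $\xi+h$. Then $X_j$ has the extra drift $h_j/k$, where $h_j(t)$ is the average of $h(\cdot,t)$ over the $j$th strip. Under an equivalent measure $\xi+h$ is a white noise, and the density and its reciprocal have bounded second moments. So all our w.o.p.\ statements hold for this $X$, with $\xi+h$ in place of $\xi$. By Lemma 3 and (\ref{tame}), w.o.p.
\be|\im(\Lambda^X-\Lambda^Y)-\Theta|\le CT^{-1/3}\qquad(\im z\ge1/T).\label{close}\ee
This holds for all $z$ and $t$ simultaneously. Indeed, it holds on any grid of polynomial mesh, and w.o.p.\ all terms are H\"older continuous with constants polynomial in $k$ (for the paths, by Weyl's inequality). For all $\im z>0$, (\ref{tame}) and (\ref{Psi}) give
\be|\im(\Lambda^X-\Lambda^Y)|\le C\ell.\label{crude}\ee
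We work on the event where these estimates and (\ref{pos}) hold.

The window will be shrunk a bounded number of times. At each stage we have fixed radii $\rho>\rho_1>\rho_2>\rho_3>1$, and $I=\{j:|j|<\rho_1^4k\}$. The force from outside $I$ is
\[H^X(z)=\frac1k\sum_{l\notin I}\frac1{z-X_l}+\alpha^Xz+\beta^X,\]
and similarly for $Y$. Put $J=k\,(H^X-H^Y)$. For $(\re z,t)$ in a fixed neighborhood of $\overline{\Omega}_{\rho_2}$ and $|\im z|\le1$ we have
\be|H|+\frac1k\sum_{l\notin I}\frac1{|z-X_l|^2}+|H'|\le C\ \ \text{for both models},\qquad|J|+|J'|\le C\ell.\label{far}\ee
For the first bound, note that $|z-X_l|\ge c|i-X_l|$ when $l\notin I$, and that $k^{-1}\sum|i-X_l|^{-2}$ and $H(i)$ are bounded because $\Lambda_z(i)/k$ is. For the second we write
\be J=\Lambda_z^X-\Lambda_z^Y-\sum_{l\in I}\Big(\frac1{z-X_l}-\frac1{z-Y_l}\Big).\label{J}\ee
The counting functions of the two subfamilies indexed by $I$ are truncations of $n^X$ and $n^Y$, so by (\ref{crude}) they differ by at most $C\ell$. This and (\ref{crude}) give $|J|\le C\ell/|\im z|$. But $J$ is analytic in a disc $|z-x|\le r$ of fixed radius about each real $x$ in question. The maximum principle for $((z-x)^2-r^2)J$ and Cauchy's estimate complete the proof of (\ref{far}). We have also seen that $\sum_{l\in I}|X_l-Y_l|\le C\ell$.

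The noise cancels from $u_j=X_j-Y_j$, and for $j\in I$
\be u_j'=\sum_{l\in I,\,l\ne j}\frac{u_l-u_j}{k\,(X_j-X_l)(Y_j-Y_l)}+f_j,\qquad f_j=H^X(X_j)-H^Y(Y_j)+\frac{h_j}k.\label{u}\ee
By (\ref{far}) and (\ref{cancel}), on $\cW_{\rho_2}$
\be f_j=O(|u_j|)+\frac{J(Y_j)+h_j}k=O(|u_j|+\ell/k).\label{f}\ee

The next lemma says that a restoring force in an equation of this kind overcomes the influence of the boundary. It is essential that $\kappa$ may be arbitrarily small.

\begin{stat}{Lemma 5}
Fix $c'>0$, and let $0<U\le k^{-c'}$ and $\kappa>0$. Let $Z_j=Y_j+u_j$, $j\in I$, be adapted and strictly ordered, with
\[u_j'=\sum_{l\in I,\,l\ne j}R_{jl}\,(u_l-u_j)+f_j,\qquad R_{jl}=R_{lj}.\]
Suppose that w.o.p.
\[|u_j|\le U,\qquad\tfrac12\le k\,R_{jl}\,(Y_j-Y_l)(Z_j-Z_l)\le1\qquad\text{on }\cW_{\rho_1},\]
\[f_j\sgn u_j\le-k^{c'}U\qquad\text{whenever }(j,t)\in\cW_{\rho_2}\text{ and }|u_j|\ge\kappa.\]
Then w.o.p.\ $|u_j|\le\kappa$ on $\cW_{\rho_3}$. The additional exceptional probability is bounded independently of $U$ and $\kappa$.
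\end{stat}

\pf We prove $u_j\le\kappa$; the other bound follows by reflection. Fix a smooth $\chi(x,t)$ with values in $[0,1]$ which is 0 near $\overline\Omega_{\rho_3}$ and 1 outside a compact subset of $\Omega_{\rho_2}$. By (\ref{pos}), $\chi_j=\chi(Y_j,t)$ is 0 on $\cW_{\rho_3}$ and 1 outside $\cW_{\rho_2}$. It is enough to show, for $r=1,\frac12,\frac14,\dots$, that on $\cW_{\rho_1}$
\be u_j\le\kappa+Ur^3\qquad\text{whenever }\chi_j\le r.\label{ind}\ee
This is true for $r=1$. Assume it down to a given $r$. Then
\be u_j\le\kappa+8U\chi_j^3\qquad\text{whenever }\chi_j\ge r.\label{shell}\ee
Put
\[w=64\,U\,(\chi-r/2)_+^3,\qquad e_j=u_j-\kappa-w(Y_j,t).\]
By (\ref{shell}), $e_j>0$ implies $\chi_j<r$. In particular $e_j\le0$ at time $-\rho_1^2$. It\^o's formula gives
\[de_j=-\frac{w_x(Y_j)}{\sqrt k}\,dB_j+\Big\{\sum_{l\in I,\,l\ne j}\Big(R_{jl}(u_l-u_j)-\frac{w_x(Y_j)}{k\,(Y_j-Y_l)}\Big)+f_j+O(U)\Big\}dt,\]
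where $O(U)$ stands for $-w_t-w_{xx}/2k-w_xH^Y(Y_j)$. We apply Lemma 1 with
\[\theta_{jl}=R_{jl}(u_l-u_j)-\frac{w_x(Y_j)+w_x(Y_l)}{2k\,(Y_j-Y_l)}\qquad\text{if }\chi_j,\chi_l\le2r,\]
and $\theta_{jl}=0$ otherwise.

Suppose $e_j>0$. If $\chi_l\le2r$, the $l$th term of the sum differs from $\theta_{jl}$ by $O(U/k)$. If $\chi_l>2r$, then $|Y_j-Y_l|\ge c\chi_l$, $|w_x(Y_j)|\le CUr^2$, and $u_l-u_j\le8U\chi_l^3$ by (\ref{shell}). When $u_l-u_j$ is positive it is thus small compared with $|Y_j-Y_l|$, and so $R_{jl}\le C/(k\chi_l^2)$. Hence for $\chi_l>2r$ the $l$th term is at most $CU/k$. Since $|I|\le Ck$, the drift apart from the $\theta_{jl}$ is at most $-k^{c'}U+CU\le-\mu$, where $\mu=k^{c'}U/2$.

Next take a pair with $\chi_j,\chi_l\le2r$ and, say, $y=Y_j-Y_l>0$. Put $\Delta=u_j-u_l$. With $\varsigma=CUr^2$ we have $|w_x|\le\varsigma$ at both points and $|e_j-e_l-\Delta|\le\varsigma y$. If $|\Delta|\ge8\varsigma y$ then
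\[R_{jl}|\Delta|\ge\frac{|\Delta|}{2ky\,(y+|\Delta|)}\ge\frac{2\varsigma}{ky},\]
so $\theta_{jl}$ and $e_j-e_l$ have opposite signs. Otherwise $|e_j-e_l|\le9\varsigma y$ and $|\theta_{jl}|\le17\varsigma/(ky)$. In both cases $(e_j-e_l)\,\theta_{jl}\le C\varsigma^2/k$, however small $y$ may be. So we can take $v=CU^2r^4$.

With $d=Ur^3/8$, Lemma 1 shows that all $e_j<d$, except with probability at most
\[C_q\,k^{1+c'}\,r^{-3}\,(r\,k^{-c'})^{q-1}.\]
This gives (\ref{ind}) for $r/2$. For $q\ge5$ these probabilities are summable over $r$, and $q$ is arbitrary.\done

We first use the lemma to show that $u_j=o(1/k)$. The restoring force comes from the interaction itself. Put $\eta=T^{-1/100}$. Let $\phi$ be smooth and even, with values in $[0,1]$, equal to 1 on $[-\frac12,\frac12]$ and to 0 outside $[-1,1]$. For $(x_0,t)$ near $\overline\Omega_{\rho_2}$,
\[\sum_{l\in I}\int_{Y_l}^{X_l}\phi\Big(\frac{x-x_0}\eta\Big)dx=\int\phi\Big(\frac{x-x_0}\eta\Big)(n^Y-n^X)\,dx=O(\eta^{-1}T^{-1/3}).\]
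Here we applied (\ref{green}) to $\im(\Lambda^X-\Lambda^Y)-\Theta$, using (\ref{close}), (\ref{crude}) and the vanishing of $\Theta$ on $\Omega_\rho$. Since $|u_l|\le2k^{-c_0}$ and $\sum|u_l|\le C\ell$, it follows that
\be\sum_{l\in I}\phi\Big(\frac{Y_l-x_0}\eta\Big)\,u_l=O(\eta^{10}).\label{avg}\ee

Let $R_{jl}^0=\phi((Y_j-Y_l)/\eta)/(4k\eta^2)$. This is at most half the coefficient in (\ref{u}), because $|Y_j-Y_l|\le\eta$ implies $|X_j-X_l|\le2\eta$. We subtract it from that coefficient and add $\sum_lR_{jl}^0(u_l-u_j)$ to $f_j$, calling the result $\tilde f_j$. On $\cW_{\rho_2}$, by (\ref{holder}) and (\ref{pos}), at least $ck\eta^{3/2}$ of the $Y_l$ are within $\eta/2$ of $Y_j$. So $\sum_lR_{jl}^0\ge c\eta^{-1/2}$, and by (\ref{f}) and (\ref{avg})
\[\tilde f_j\sgn u_j\le-c\,\eta^{-1/2}|u_j|+C\ell/k.\]
Suppose $|u_j|\le U$ on $\cW_{\rho_1}$, where $\eta^{1/12}/k\le U\le2k^{-c_0}$. For $|u_j|\ge\eta^{1/4}U$ the right side is at most $-c\,\eta^{-1/4}U$. Lemma 5 then gives $|u_j|\le\eta^{1/4}U$ on $\cW_{\rho_3}$. We start from $U=2k^{-c_0}$ and repeat this with smaller radii. Since $\eta$ is a fixed negative power of $k$, after a bounded number of steps we have, w.o.p.\ and for a new $\rho_1>1$,
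\[|u_j|\le\eta^{1/12}/k\qquad\text{on }\cW_{\rho_1}.\]

With this $\rho_1$, and the corresponding $I$, we can improve (\ref{f}). At height $\im z=\eta^{1/36}$ the sum in (\ref{J}) is $O(\eta^{1/36})$, and by (\ref{close}) so is $\Lambda_z^X-\Lambda_z^Y-\Gamma$. Using the bounds on $J'$ and $\Gamma_z$ to descend to the axis, we get $J(Y_j)=\Gamma(Y_j)+O(\ell\eta^{1/36})$ on $\cW_{\rho_2}$. On the other hand $h_j=-\Gamma(Y_j)+O(k^{-c_0})$, by (\ref{cancel}) and (\ref{pos}). The two main terms in (\ref{f}) cancel. So for some $c_1>0$, w.o.p.,
\be|u_j|\le U\ \text{ on }\cW_{\rho_1},\qquad|f_j|\le U\ \text{ on }\cW_{\rho_2},\qquad U=k^{-1-c_1}.\label{small}\ee

Now we add the extra drift. Let $\kappa>0$ be arbitrary. Let $Z$ equal $X$ until time $-\rho_1^2$ and afterwards solve the same equation as $X$, with the additional term
\[-k^{c_1/2}\,U\,\max\Big\{-1,\ \min\Big(1,\frac{Z_j-Y_j}\kappa\Big)\Big\}\,dt\qquad\text{for }(j,t)\in\cW_{\rho_1}.\]
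This term is bounded and Lipschitz, so $Z$ exists, and by Girsanov's theorem it has no collisions. Consider a label $j$ at which $Z_j-X_j$ is largest, and suppose the value exceeds $U$. The interaction does not increase it. Neither does the new term, since $Z_j>Y_j$ if $j\in I$. So its logarithmic derivative is at most $|\alpha^X|$. The same applies to the minimum, and hence $|Z_j-X_j|\le2U$ for all labels up to time $\rho_1^2$.

It follows that $|Z_j-Y_j|\le3U$ on $\cW_{\rho_1}$ and, by (\ref{far}), that $H^Z(Z_j)-H^X(X_j)=O(U)$ on $\cW_{\rho_2}$. Thus $Z-Y$ satisfies an equation like (\ref{u}) whose forcing, by (\ref{small}), is the new term plus $O(U)$. Lemma 5 applies with $c'=\min(c_1/3,1)$. For large $k$, independently of $\kappa$, we get
\be|Z_j-Y_j|\le\kappa\quad\text{on }\cW_1\label{meet}\ee
with probability at least $1-1/k$.

It remains to compare $Z$ with the unperturbed model, which we now call $X^0$. Both come from the solution map of (\ref{sde}) and the same initial positions. For $Z$ the driving paths are the $B_j$ plus two shifts. The first is deterministic, with squared Cameron--Martin norm $k^{-1}\sum_j\int h_j^2\,dt\le\|h\|^2$. It moves Wiener measure by at most $\erf(\|h\|/\sqrt8)$ in total variation. The second is adapted, with squared norm at most $Ck\cdot k\,(k^{c_1/2}U)^2=Ck^{-c_1}$. By Girsanov's theorem and Pinsker's inequality it accounts for at most $Ck^{-c_1/2}$. So if $\mathcal E$ is a closed set of path configurations on $\cW_1$, and $\mathcal E^\kappa$ is its closed $\kappa$-neighborhood in the uniform norm, then (\ref{meet}) gives
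\[\Pr(Y\in\mathcal E)\le\Pr(X^0\in\mathcal E^\kappa)+\erf(\|h\|/\sqrt8)+Ck^{-c}.\]
Let $\kappa\to0$ and take the supremum over $\mathcal E$. This proves (\ref{upper}).

\head{Passage to the Pearcey process}

For even $N$ let $\mathcal Y^N$ be the paths (\ref{scaling}) with $\nu=\frac12(\delta_{-1}+\delta_1)$ and $b=1/2$. By symmetry $c_5=0$, so $Q=O(k^{3/2}N^{-1/2})$ on $|p|\le10$. If $N\le N'\le N^2$ and $k=\lfloor N^{1/4}\rfloor$, then (\ref{upper}) gives $d_k(\mathcal Y^N,\mathcal Y^{N'})\le CN^{-c}$. We apply this along $N,N^2,N^4,\dots$ and use the monotonicity of $d_k$ to obtain
\[d_k(\mathcal Y^N,\mathcal Y^{N'})\le CN^{-c}\qquad(N'\ge N,\ \ k\le N^{1/4}).\]
So on each window the laws are Cauchy in total variation. Their limits are consistent and define a process $\cP$ of continuous, strictly ordered paths,\footnote{It has the Brownian Gibbs property of \cite{CH}, since invariance under resampling finitely many paths on a bounded interval passes to total variation limits.} with
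\be d_k(\mathcal Y^N,\cP)\le CN^{-c}\qquad(k\le N^{1/4}).\label{ref}\ee

By (\ref{pos}) for $\mathcal Y^{2k^4}$, the paths with labels $\pm(k-\frac12)$ stay above $ck^{3/4}$ and below $-ck^{3/4}$, respectively, for $|\tau|\le\sqrt k$. By (\ref{ref}) the same is true with probability $1-O(k^{-c})$ for $\cP$ and for every $\mathcal Y^N$ with $N\ge2k^4$. Hence the point configurations of $\mathcal Y^N$ in a bounded set, at finitely many times, converge to those of $\cP$. By \cite[\S\S II--III]{TW} they are determinantal, with kernels converging locally uniformly to (\ref{kernel}). The Fredholm determinants giving their generating functionals converge by Hadamard's inequality, so $\cP$ has kernel (\ref{kernel}).

We turn to (\ref{main}). Let $S(k)=\max_{|p|\le10}|Q(p)|$. This is nondecreasing in $k$, since $Q$ depends on $k$ and $p$ only through $k^{1/4}p$. For $k\le N^{1-\delta}$, the series $Q$ is within $O(1/N)$ of a Taylor polynomial of fixed degree on $|p|\le10$. On such polynomials $\|\cdot\|_D$ is a norm. Therefore
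\[c\,S(k)-o(1)\le\|Q\|_D\le C\,S(k),\qquad S(k+1)\le C\,S(k)+o(1).\]
Also $S(k_0)\to0$ for $k_0=\lceil N^{1/6}\rceil$. It is enough to prove (\ref{main}) along sequences of the following three kinds.

Suppose first that $k\ge k_0$ and $S(k)$ is bounded. Then $\cX$ and $\mathcal Y^{2k^4}$ are tame models, and for the second one $Q=O(k^{-1/2})$. By the dilation invariance of the Dirichlet integral,
\[\|Q\|_{\rho D}=\|Q(\rho\,\cdot)\|_D\le\|Q\|_D+C(\rho-1).\]
So (\ref{lower}), (\ref{upper}) and (\ref{ref}) give (\ref{main}) when we let $k\to\infty$ and then $\rho\to1$.

If $k<k_0$, both sides of (\ref{main}) tend to zero, by the first case applied to $k_0$.

If $S(k)\to\infty$, the right side tends to one. Given $M\ge1$ we can find $k'$ between $k_0$ and $k$ with $M\le S(k')\le2CM$. The first case gives $d_k\ge d_{k'}\ge\erf(cM)-o(1)$, so the left side also tends to one.

For the last assertion of the theorem, observe that $F(P)\equiv P^3$ is impossible for any probability measure $\nu$ and any $b$ satisfying (\ref{hyp}). It would mean
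\[m_4\,\big(g-b\,(\omega+g)\big)^3=\omega+g,\]
and this would continue analytically to $\omega=\infty$. There the right side has a simple pole, while the left is the cube of a meromorphic function. The pairs $(\nu,b)$ form a compact set on which each $c_r$ is continuous. So there is an $r_0$, depending only on $A$, with $\sum_{r\le r_0}|c_r|\ge c$. If $\delta<4/r_0$ and $k=\lfloor N^{1-\delta}\rfloor$, then $S(k)\ge cN^{1-\delta r_0/4}\to\infty$. Thus $d_k\to1$ for this $k$, and hence for all larger ones. The theorem is proved.

\head{Higher-order contact}

Suppose $\nu$ and $b$ are fixed and $c_r$ is the first nonzero coefficient. Then the later terms of (\ref{Q}) are relatively small, and the theorem says
\be d_k(\cX,\cP)=\erf\Big(\frac{|c_r|\,\|p^r\|_D}{r\sqrt8}\,\frac{k^{r/4}}{(m_4N)^{r/4-1}}\Big)+o(1).\label{order}\ee
The threshold is $k\asymp N^{1-4/r}$. It is determined by the order of contact between $F(P)$ and $P^3$.

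From (\ref{F}) we find $c_5=-m_5/m_4$ for every $b$, so the threshold is $N^{1/5}$ when $m_5\ne0$. This is the case for two groups of unequal size, the setting of \cite{AOM}. For two equal groups $g(\omega)=-\omega/(1-\omega^2)$, and with $w=-\omega$ equations (\ref{F}) become
\[F=\frac{w^3}{1-w^2},\qquad w=P-(1-b)\,F.\]
Hence $c_6=3b-2$, and for $b=2/3$ we find $c_8=-1/3$. This gives (\ref{TWcase}) and (\ref{best}). No choice of $b$, even one depending on $N$, goes beyond $N^{1/2}$: if $k\ge c\sqrt N$ and $d_k\to0$, then both $c_6$ and $c_8$ would have to tend to zero.

In \cite[\S V]{TW}, $2R$ end-points were used to produce a higher singularity, and they had to be complex. Real end-points can be used instead to raise the order of contact. By (\ref{herg}), near $z=0$,
\[p(z,-1)=-\sum_{l\ge0}M_l\,z^{2l+1},\qquad M_l=\int\gamma(y,-1)^{-2l-2}\,dy,\]
and $M_0=M_1=1$. So the $M_l$ are the moments of a probability measure with a density on a bounded interval of the positive axis. Let $x_1,\dots,x_R>0$ and $w_1,\dots,w_R>0$ be the nodes and weights of its Gauss quadrature, which reproduces $M_0,\dots,M_{2R-1}$ but not $M_{2R}$. Put $\kappa=\sum w_j/x_j$, and let $\nu$ have mass $w_j/(2\kappa x_j)$ at each of the points $\pm(\kappa x_j)^{-1/2}$.

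This is a symmetric probability measure with $m_{2l+2}=\kappa^lM_l$ for $l<2R$. In particular $m_2=1$, $m_4=\kappa$, and
\[g(\omega)=\kappa^{-1/2}\,p(\kappa^{1/2}\omega,-1)+e\,\omega^{4R+1}+\cdots,\qquad e\ne0.\]
Take $b=0$, so that $P=g(\omega)$. The cubic (\ref{cubic}) gives $\omega+P=\kappa P^3-eP^{4R+1}+\cdots$. Hence the first nonzero coefficient is $c_{4R+2}=-e/\kappa$.

For even $N$ we round the multiplicities symmetrically to integers and dilate to restore $m_2=1$. This changes each $c_r$ by $O(1/N)$, which does not affect (\ref{order}). For these $2R$ end-points, therefore, $d_k(\cX,\cP)\to0$ if and only if
\[k=o\big(N^{(2R-1)/(2R+1)}\big).\]

\end{document}
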